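\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{On hypergeometric systems which are linear in their exponents}
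\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when the Gauss--Manin connection of an $A$-hypergeometric integral can be made linear in all of its exponents by a change of basis. For a normal homogeneous configuration, this is possible if and only if the toric ring has an Ulrich module of rank one. The change of basis can then be taken rational, and otherwise transcendental functions of the variables do not help. We deduce that the Euler integral of generic polynomials of given degrees has a linear form only if it is one-dimensional or all the degrees are one. We also classify the one-loop Feynman integrals with generic external momenta which have a linear form. In particular, the extension of Henn's canonical form conjecture to independent propagator exponents fails for the massive triangle and for every one-loop graph with at least four propagators.
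\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Linear forms of hypergeometric systems}\label{subsec:intro}
An Euler integral $\int f_1^{s_1}\cdots f_\ell^{s_\ell}x^\nu\,dx/x$, regarded as a function of the coefficients $z$ of the polynomials $f_i$, satisfies an integrable system of first order. The matrix of this system is a rational function of $z$ and of the exponents $\beta=(s,\nu)$. In the classical examples, a good basis of the twisted cohomology brings the connection to the form
\begin{equation}\label{eq:linear}
\nabla=d+\Omega_0+\beta_1\Omega_1+\cdots+\beta_d\Omega_d,
\end{equation}
where the $\Omega_i$ do not depend on $\beta$. We consider the problem of deciding when such a basis exists.

\begin{remark}\label{rem:known}
Connections of the form \eqref{eq:linear} have been studied in several settings.
\begin{enumerate}
\item[(a)] For hyperplanes in general position, logarithmic forms provide such a basis. This goes back to Aomoto, see \cite{AK}.
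\item[(b)] Etingof and Varchenko \cite{EV} have developed a theory of flat connections which are linear in their parameters and invariant, up to isomorphism, under integral shifts of them. The Knizhnik--Zamolodchikov, Dunkl and Casimir connections are examples. For Euler integrals the invariance under shifts always holds, and it is linearity which is in question.
\item[(c)] Henn \cite{Henn} proposed that the differential equations of Feynman integrals can be brought to the canonical form $d+\varepsilon\Omega$, where $\varepsilon$ is the dimensional regulator. This holds at one loop, see for instance \cite{ABDG}. Beyond polylogarithms one allows transcendental functions of $z$ in the change of basis, and a general procedure has been proposed in \cite{eps}. If each propagator carries its own regulator, Henn's form becomes \eqref{eq:linear} with $\Omega_0=0$, after a translation of $\beta$.
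\end{enumerate}
\end{remark}

We work in the framework of Gelfand, Kapranov and Zelevinsky \cite{GKZ}. Let $A=(a_1,\dots,a_r)$ be a family of vectors $a_j=(a_{ij})_i$ which generates $\ZZ^d$, with $d\geq2$. We assume that $A$ is \emph{homogeneous}, that is, some linear form $\deg:\ZZ^d\to\ZZ$ takes the value $1$ on each $a_j$. We set
\[
R=\CC[t^{a_1},\dots,t^{a_r}]=\CC[\xi_1,\dots,\xi_r]/I_A,\qquad X=\Proj R,
\]
and we denote by $V$ the degree of $X$. We say that $A$ is \emph{normal} if $R$ is so. Let $K=\CC(z_1,\dots,z_r)$, let $\partial_j=\partial/\partial z_j$, and let $\beta_1,\dots,\beta_d$ be indeterminates. The \emph{hypergeometric connection} $\cM_A$ is the quotient of $K(\beta)\langle\partial_1,\dots,\partial_r\rangle$ by the left ideal generated by
\begin{equation}\label{eq:GKZ}
P(\partial)\quad(P\in I_A),\qquad \sum_ja_{ij}z_j\partial_j+\beta_i\quad(1\leq i\leq d).
\end{equation}
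It has dimension $V$ over $K(\beta)$, and we denote by $\nabla_j$ the action of $\partial_j$ on it. The Euler integral above corresponds to the Cayley configuration of the supports of the $f_i$, and $\beta$ is then related to $(s,\nu)$ by an invertible linear substitution \cite{GKZ}.

\begin{definition}\label{def:linear}
Let $L\supset K$ be a field to which the $\partial_j$ extend as commuting derivations, for example a field of meromorphic functions of $z$. Let $F$ be a finite extension of $L(\beta)$. The derivations extend uniquely to $F$ with $\partial_j\beta_i=0$. A \emph{linear form} of $\cM_A$ over $F$ is a basis of $F\otimes_{K(\beta)}\cM_A$ in which
\[
\nabla_j=\partial_j+C_{0j}+\sum_{i=1}^d\beta_iC_{ij},\qquad C_{0j},\dots,C_{dj}\in\Mat_V(L).
\]
\end{definition}

A nonzero finitely generated graded $R$-module $U$ is an \emph{Ulrich module} if it is maximal Cohen--Macaulay with Hilbert series $V\rk(U)/(1-T)^d$. Equivalently, $U$ is free, with a basis in degree zero, over the polynomial ring generated by a linear system of parameters of $R$. We refer to \cite{BHU,ESW,Beauville} for this notion.

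\begin{theorem}\label{th:main}
For a normal homogeneous configuration $A$, the following properties are equivalent.
\begin{enumerate}
\item\label{main1} $\cM_A$ has a linear form over $K(\beta)$.
\item\label{main2} For each $\beta^o\in\CC^d$ there is a change of basis, rational in $\beta$ and meromorphic in $z$ on some ball, after which $\nabla=d+\sum_i(\beta_i-\beta_i^o)\Omega_i$ with $\Omega_i$ independent of $\beta$.
\item\label{main3}$\cM_A$ has a linear form over some field $F$ as in Definition~\ref{def:linear}.
\item\label{main4}$R$ has an Ulrich module of rank one.
\end{enumerate}
\end{theorem}

The proof is given in \S\ref{subsec:proofmain}. A degree filtration extends the family of connections to the hyperplane at infinity of the space of exponents, where it becomes a module over $R$. A linear form is an extension by a trivial bundle, and the module found at infinity is then Ulrich. Only finitely many divisor classes of $R$ are Cohen--Macaulay \cite{BG1}, so that \eqref{main4} concerns finitely many candidates.

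\begin{corollary}\label{cor:algebraic}
Let $A$ be normal and homogeneous. If, for one non-resonant $\beta\in\QQ^d$, the system \eqref{eq:GKZ} has a basis of algebraic solutions, then $\cM_A$ has a linear form.
\end{corollary}

\subsection{Generic polynomials}
The criterion can be made explicit for the most common families. All configurations in the next statement are normal, so ``has a linear form'' may be understood in any of the senses \eqref{main1}--\eqref{main3}.

\begin{theorem}\label{th:generic}\mbox{}
\begin{enumerate}
\item\label{gen1} The system attached to generic polynomials $f_1,\dots,f_\ell$ of degrees $e_1,\dots,e_\ell\geq1$ in $n$ variables has a linear form if and only if $n=1$ or $e_1=\cdots=e_\ell=1$.
\item\label{gen2} Let the variables be divided into groups of sizes $n_1,\dots,n_p$, and let $f$ be generic of degree $e_i\geq1$ in the $i$th group. The system attached to $f$ has a linear form if and only if, for each $i$, we have $n_i=1$ or $e_i=1$.
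\item\label{gen3} Let $\Delta\subset\RR^2$ be a lattice polygon, and let $f$ be generic with support $k\Delta\cap\ZZ^2$. If $\Delta$ is a parallelogram, the system attached to $f$ has a linear form for every $k\geq1$. Otherwise it has one for at most finitely many $k$.
\end{enumerate}
\end{theorem}

Thus a conic and three lines in the plane give a system with no linear form, whereas curves of arbitrary bidegree in $\PP^1\times\PP^1$ give systems with a rational one.

\subsection{One-loop Feynman integrals}\label{subsec:introFeynman}
Consider the one-loop graph with $N\geq2$ propagators, with exponents $\nu_1,\dots,\nu_N$, in dimension $D$. Each propagator is either massive or massless. Up to gamma factors, the integral is
\begin{equation}\label{eq:LP}
\int\Big(\sum_{i=1}^Nx_i+\sum_{i<j}y_{ij}x_ix_j+\sum_{i\text{ massive}}y_{ii}x_i^2\Big)^{-D/2}x^\nu\,\frac{dx}{x},
\end{equation}
see \cite{LP}. We take the nonzero masses and the external momenta to be generic, which means that the $y_{ij}$ are independent variables. The space of master integrals is the twisted cohomology of \eqref{eq:LP} over $\CC(y,\nu,D)$ \cite{BBKP}. It is a hypergeometric connection in which $N$ of the coefficients have been set equal to $1$.

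\begin{theorem}\label{th:Feynman}
The differential system of \eqref{eq:LP} has a form linear in $(\nu_1,\dots,\nu_N,D)$ if and only if $N=2$, or $N=3$ and at least one propagator is massless.

In these cases the change of basis can be taken rational. In the other cases no change of basis which is algebraic in $(\nu,D)$, with coefficients meromorphic in $y$, gives a linear form.
\end{theorem}

\subsection{Scope, related work and open questions}
We have not seen the problem of \S\ref{subsec:intro} recorded as a formal conjecture. It is the version with several exponents of the question in Remark~\ref{rem:known}(c), and our results do not contradict the version with a single regulator. We know of no earlier criterion for it, and of no earlier proof of non-existence for a Feynman family.

The construction of \S\ref{sec:H} is the Euler--Koszul construction of Matusevich, Miller and Walther \cite{MMW}, taken with indeterminate parameters, and its filtration is the one used by Adolphson \cite{Adolphson}. The link between Ulrich sheaves and linear determinantal formulas is due to Beauville and to Eisenbud and Schreyer, see \cite{ESW,Beauville}. Lemma~\ref{lem:acyclic} and the computations with line bundles in \S\ref{subsec:dense} are standard in that theory. The new points are the equivalence in Theorem~\ref{th:main} and the classifications of differential systems which follow from it.

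Two questions remain open. If $R$ is not normal, we prove that a $\ZZ^d$-graded Ulrich module of rank one is sufficient and that a $\ZZ$-graded one is necessary, and these conditions may differ. Beyond one loop, the coefficients of the graph polynomials are not independent, and Theorem~\ref{th:main} does not apply directly.

\part{Linear forms and Ulrich modules}

\section{The connection attached to a graded module}\label{sec:H}

\subsection{A system of parameters}
We set $g_i=\sum_ja_{ij}z_jt^{a_j}\in K\otimes R$ for $1\leq i\leq d$.

\begin{lemma}\label{lem:hsop}
The points $z\in(\CC^*)^r$ for which $g_1,\dots,g_d$ is a system of parameters of $R$ form a nonempty Zariski open set. This set is stable under the action $z_j\mapsto\lambda^{a_j}z_j$ of $\lambda\in(\CC^*)^d$. In particular, $K\otimes R$ is finite of rank $V$ over $K[g]$.
\end{lemma}

\begin{proof}
Openness and stability are clear. The torus orbits of $X$ correspond to the faces $\tau$ of the convex hull of $A$, and the orbit of $\tau$ has dimension $\dim\tau$. At a point $\xi$ of this orbit, the equations $g=0$ read $\sum_{a_j\in\tau}z_j\xi_ja_j=0$, with all these $\xi_j$ nonzero. They impose $\dim\tau+1$ independent linear conditions on $z$. Hence they have no solution in $X$ for general $z$.
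\end{proof}

\subsection{The construction}
Let $U=\bigoplus_{m\in\ZZ^d}U_{[m]}$ be a finitely generated $\ZZ^d$-graded $R$-module. We denote by $U_k$ the sum of the $U_{[m]}$ with $\deg m=k$, and by $\theta_i$ the operator equal to $m_i$ on $U_{[m]}$. On $K\otimes U$ we define
\begin{equation}\label{eq:action}
\beta_i=-(\theta_i+g_i),\qquad \nabla_j=\partial_j+t^{a_j}.
\end{equation}
Since $[\theta_i,t^{a_j}]=a_{ij}t^{a_j}=[\partial_j,g_i]$, these operators commute with each other. We obtain a $K[\beta]$-module with an integrable connection, which we denote by $\cH(U)$. We set
\[
\cM(U)=K(\beta)\otimes_{K[\beta]}\cH(U).
\]
The functor $\cM$ is exact.

For $U=R$ we recover $\cM_A$. Indeed, the quotient of $K[\beta]\langle\partial\rangle$ by the left ideal generated by $I_A$ is $K[\beta]\otimes R$. Right multiplication by $\sum_ja_{ij}z_j\partial_j$ acts on it as $\theta_i+g_i$, so the remaining relations in \eqref{eq:GKZ} eliminate $\beta$ according to \eqref{eq:action}.

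We filter $\cH(U)$ by the subspaces $K\otimes U_{\leq k}$ and $K[\beta]$ by the degree. The graded module is $K\otimes U$, on which $\beta_i$ acts as $-g_i$. By Lemma~\ref{lem:hsop} it is finitely generated, of rank $V\rk(U)$. The same therefore holds for $\cH(U)$, and
\begin{equation}\label{eq:rank}
\dim_{K(\beta)}\cM(U)=V\rk(U).
\end{equation}

\begin{lemma}\label{lem:independent}
If $U$ is torsion-free of rank $\rho$, then $\cM(U)\simeq\cM_A^{\oplus\rho}$.
\end{lemma}

\begin{proof}
The graded module $\CC[\ZZ^d]\otimes_RU$ is isomorphic to $\CC[\ZZ^d]^\rho$ and contains $U$. Inside it, the inclusions of $U$ and of $R^\rho$ into $U+R^\rho$ have cokernels of rank zero. They become isomorphisms under $\cM$, by exactness and \eqref{eq:rank}.
\end{proof}

\begin{proposition}\label{prop:polynomial}
Let $U$ be a $\ZZ^d$-graded maximal Cohen--Macaulay module with Hilbert series $h(T)/(1-T)^d$, where $h$ is a polynomial of degree $s$. Then $\cM(U)$ has a basis in which the connection matrices are polynomial in $\beta$, of degree at most $s+1$.
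\end{proposition}

\begin{proof}
The module $K\otimes U$ has a homogeneous basis $(e_\alpha)$ over $K[g]$, with degrees $p_\alpha\in[0,s]$. Since this is a basis of the graded module of $\cH(U)$, we have
\[
K\otimes U_{\leq k}=\bigoplus_\alpha K[\beta]_{\leq k-p_\alpha}\,e_\alpha\qquad\text{for all }k.
\]
It remains to note that $\nabla_je_\alpha\in K\otimes U_{\leq s+1}$.
\end{proof}

\begin{remark}
For an Ulrich module the result is explicit. There are unique endomorphisms $B_{ij}$ of $K\otimes U_0$ such that $t^{a_j}x=\sum_ig_iB_{ij}x$ for $x\in K\otimes U_0$. In any basis of $U_0$, we find
\[
\nabla_j=\partial_j-\sum_i(\beta_i+\theta_i)B_{ij}.
\]
\end{remark}

\section{Ulrich modules of rank one}
In this section $R$ is normal. We denote by $C\subset\RR^d$ the cone spanned by $A$, and by $\sigma_1,\dots,\sigma_b$ the primitive linear forms which define its facets.

\subsection{Monomial modules}
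For $c\in\ZZ^b$, let $U(c)$ be the span of the monomials $t^m$, $m\in\ZZ^d$, such that $\sigma_l(m)\geq c_l$ for all $l$.

\begin{lemma}\label{lem:monomial}
Let $L$ be an extension of $\CC$. If $L\otimes R$ has an Ulrich module of rank one, then some $U(c)$ is an Ulrich module over $R$.
\end{lemma}

\begin{proof}
Such a module $U$ is reflexive of rank one. Over any field, the class group of a normal affine semigroup ring is generated by its monomial prime ideals of height one \cite[Chap.~4]{BG2}. Hence $U\simeq L\otimes U(c)$ for some $c$, as ungraded modules. The module of homomorphisms between them is graded and free of rank one, so it has a homogeneous generator. After translating $U(c)$ by a monomial, we get an isomorphism of degree zero. The Hilbert series and the Cohen--Macaulay property do not depend on the base field.
\end{proof}

\subsection{A cohomological test}
A sheaf is called \emph{acyclic} if all of its cohomology groups vanish.

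\begin{lemma}\label{lem:acyclic}
Let $Y\to X$ be a birational morphism with $Y$ smooth and projective, and let $H$ be the pull-back of $\cO_X(1)$. If a line bundle $\cL$ on $Y$ is such that
\begin{equation}\label{eq:acyclic}
\cL(-jH)\text{ is acyclic for }j=1,\dots,d-1,
\end{equation}
then $R$ has an Ulrich module of rank one. Conversely, an Ulrich module of rank one defines a reflexive sheaf of rank one on $X$ which satisfies \eqref{eq:acyclic}.
\end{lemma}

\begin{proof}
Let $p:Y\to\PP^{d-1}$ be given by a linear system of parameters of $R$. By Beilinson's theorem, \eqref{eq:acyclic} means that $\mathbf Rp_*\cL$ is a direct sum of shifts of the structure sheaf. In particular $p_*\cL$ is trivial, so that $\bigoplus_kH^0(Y,\cL(kH))$ is an Ulrich module. It has rank one because $Y\to X$ is birational.

Conversely, the sheaf of an Ulrich module has a trivial direct image by the finite map $X\to\PP^{d-1}$, and $\cO_{\PP^{d-1}}(-j)$ is acyclic for $1\leq j\leq d-1$.
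\end{proof}

\section{The behaviour for large exponents}

\subsection{The leading part of a linear form}
Normality is not needed for the next statement.

\begin{proposition}\label{prop:necessary}
Assume that $\cM_A$ has a linear form over $F$, and set $\Phi_j=\sum_{i=1}^d\beta_iC_{ij}$. Then $t^{a_j}\mapsto\Phi_j$ makes $L[\beta]^V$ an Ulrich module of rank one over $L\otimes R$.
\end{proposition}

\begin{proof}
The part of degree two in $\beta$ of the equation $[\nabla_j,\nabla_l]=0$ is $[\Phi_j,\Phi_l]=0$. We will prove that
\begin{equation}\label{eq:relations}
P(\Phi)=0\quad(P\in I_A),\qquad \sum_ja_{ij}z_j\Phi_j=-\beta_i\,\mathrm{Id}.
\end{equation}
This is enough. Indeed, $L[\beta]^V$ is then a graded $L\otimes R$-module which is free over $L[g]$, with a basis of $V$ elements in degree zero. Its rank over $L\otimes R$ is one, by Lemma~\ref{lem:hsop}.

Set $u=1/\beta_1$ and $\kappa=L(\beta_2/\beta_1,\dots,\beta_d/\beta_1)$, so that $L(\beta)=\kappa(u)$. The matrices $\Psi_j=u\Phi_j$ have their entries in $\kappa$, and they make $\kappa^V$ a $\kappa[\xi]$-module. Let $\mathfrak b\subset\kappa[\xi]$ be the ideal generated by $I_A$ and by the polynomials $\sum_ja_{ij}z_j\xi_j+\beta_i/\beta_1$. Since $I_A$ is homogeneous, \eqref{eq:relations} says that $\mathfrak b$ annihilates $\kappa^V$.

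\subsubsection*{First step: the ring $B=\kappa[\xi]/\mathfrak b$ is a field of degree $V$ over $\kappa$}
The ring $(L\otimes R)/(g_1+1)$ is isomorphic to the part of degree zero of $(L\otimes R)[g_1^{-1}]$. It is therefore a domain, and it is finite of rank $V$ over $L[g_2,\dots,g_d]$. The ring $B$ is obtained from it by passing to the fraction field of $L[g_2,\dots,g_d]$, which we identify with $\kappa$ through $g_i\mapsto-\beta_i/\beta_1$.

\subsubsection*{Second step: some nonzero vector of $\kappa^V$ is annihilated by $\mathfrak b$}
By Puiseux's theorem, $F$ embeds over $\kappa(u)$ into $\bar\kappa(\!(u^{1/e})\!)$ for some $e\geq1$. The derivations $\partial_j$ extend to $\bar\kappa$ and act on these series coefficientwise. The embedding commutes with them, because a derivation extends uniquely to a finite extension.

Let $\omega\in\cM_A$ be the class of $1$. It is nonzero, since it generates $\cM_A$. Its coordinate vector in the given basis has an expansion
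\[
v=v_0u^\lambda+\text{higher powers of }u,\qquad 0\neq v_0\in\bar\kappa^V.
\]
We have $u\nabla_j=\Psi_j+u(\partial_j+C_{0j})$, and the second term raises the order in $u$. Hence, for any $P\in\kappa[\xi]$, the coefficient of $u^\lambda$ in $P(u\nabla)v$ is $P(\Psi)v_0$. On the other hand, \eqref{eq:GKZ} shows that $P(u\nabla)\omega=0$ when $P$ is a homogeneous element of $I_A$ or one of the other generators of $\mathfrak b$. Thus $\mathfrak bv_0=0$. This is a system of linear equations over $\kappa$, so it also has a nonzero solution in $\kappa^V$.

\subsubsection*{End of the proof}
The vectors of $\kappa^V$ annihilated by $\mathfrak b$ form a nonzero vector space over $B$. By the first step its dimension over $\kappa$ is at least $V$, so it is all of $\kappa^V$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{subsec:proofmain}
Assume \eqref{main1}. Specializing a linear form at $\beta=\beta^o$ gives an integrable system with coefficients in $K$. It has a holomorphic fundamental matrix on any small ball which avoids its poles. Changing the basis by this matrix, which does not depend on $\beta$, gives \eqref{main2}.

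Clearly \eqref{main2} implies \eqref{main3}. Proposition~\ref{prop:necessary} and Lemma~\ref{lem:monomial} show that \eqref{main3} implies \eqref{main4}.

If \eqref{main4} holds, Lemma~\ref{lem:monomial} provides a $\ZZ^d$-graded Ulrich module $U$ of rank one. We have $\cM(U)\simeq\cM_A$ by Lemma~\ref{lem:independent}, and Proposition~\ref{prop:polynomial} with $s=0$ gives \eqref{main1}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:algebraic}]
For $\gamma\in\RR^d$, let $U_\gamma$ be the span of the $t^m$ with $m+\gamma\in C$. Such a conic module is maximal Cohen--Macaulay \cite{BG1}. Its minimal monomial generators correspond to the \emph{apexpoints} of $(\gamma+\ZZ^d)\cap C$, that is, to its minimal elements for the order defined by $C$. By the theorem of Beukers \cite{Beukers}, the hypothesis implies that there are exactly $V$ apexpoints for $\gamma=-\beta$.

Set $U=U_{-\beta}$ and let $\eta=(\eta_1,\dots,\eta_d)$ be a linear system of parameters of $R$. Both $U/\eta U$ and its quotient $U/R_{>0}U$ have dimension $V$, so $\eta U=R_{>0}U$. The $\CC[\eta]$-module generated by the lowest degree part of $U$ is therefore a nonzero $R$-submodule. Its rank over $\CC[\eta]$ must then be $V$. Hence all $V$ generators lie in the lowest degree, and a shift of $U$ is an Ulrich module.
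\end{proof}

\subsection{Normalizing some of the coefficients}

\begin{lemma}\label{lem:slice}
Assume that $a_1,\dots,a_s$ are part of a basis of $\ZZ^d$. Then Theorem~\ref{th:main} and Proposition~\ref{prop:polynomial} also hold for the restriction of the system to $z_1=\cdots=z_s=1$.
\end{lemma}

\begin{proof}
The restricted connection $\cM'$ is given by \eqref{eq:action}, with $z$ replaced by $y=(1,\dots,1,y_{s+1},\dots,y_r)$ and with $j>s$. This slice meets every orbit of the action in Lemma~\ref{lem:hsop}. Hence $g$ is still a system of parameters over $\CC(y)$, and the arguments of \S\ref{sec:H} apply to $\cM'$. It only remains to show that a linear form of $\cM'$ gives one of $\cM_A$.

Choose integral linear forms $\lambda_1,\dots,\lambda_s$ with $\lambda_l(a_j)=\delta_{lj}$ for $j\leq s$, and set
\[
y_j=z_j\prod_lz_l^{-\lambda_l(a_j)},\qquad \tau^m=t^m\prod_lz_l^{\lambda_l(m)}.
\]
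Then $z_jt^{a_j}=y_j\tau^{a_j}$, and \eqref{eq:action} gives
\[
\nabla\tau^m=\sum_{j>s}\tau^{m+a_j}\,dy_j-\sum_{l\leq s}\lambda_l(\beta)\,\tau^m\,\frac{dz_l}{z_l}.
\]
Thus $\cM_A$ is the pull-back of $\cM'$, twisted by the connection $d-\sum_l\lambda_l(\beta)\,dz_l/z_l$ of rank one. This twist is linear in $\beta$.
\end{proof}

\part{Euler integrals and Feynman integrals}

\section{Generic polynomials}
We prove Theorem~\ref{th:generic} by applying Theorem~\ref{th:main} and Lemma~\ref{lem:acyclic}. Line bundles are written additively. We use that $\cO_{\PP^n}(b)$ is acyclic if and only if $-n\leq b\leq-1$.

\subsection{Proof of \ref{th:generic}\eqref{gen1} and \ref{th:generic}\eqref{gen2}}\label{subsec:dense}
In both cases $X$ is smooth, so we have to decide whether some line bundle on $X$ satisfies \eqref{eq:acyclic}.

In case \eqref{gen1}, $X$ is the projective bundle $\pi:\PP(E)\to\PP^n$ with $E=\bigoplus_i\cO(e_i)$, and $H$ is the tautological class. We have $d-1=n+\ell-1$. Let $h$ be the pull-back of the hyperplane class. The only possibly nonzero direct image of $cH$ under $\pi$ is
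\[
\Sym^cE\ \text{ if }c\geq0,\qquad 0\ \text{ if }-\ell<c<0,\qquad (\Sym^{-c-\ell}E\otimes\det E)^\vee\ \text{ if }c\leq-\ell.
\]
It follows that $\cL=n(H-h)$ satisfies \eqref{eq:acyclic} when $n=1$, and also when all $e_i$ are equal to $1$.

Conversely, assume that $aH+bh$ satisfies \eqref{eq:acyclic}, and set $e=\max_ie_i$. For $c\notin(-\ell,0)$, the direct image of $cH+bh$ has the summand $\cO(\psi(c))$, where
\[
\psi(c)=\begin{cases}b+ce&\text{if }c\geq0,\\ b-\sum_ie_i+(c+\ell)e&\text{if }c\leq-\ell.\end{cases}
\]
Successive values of $\psi$ differ by at least $e$. Among the $n+\ell-1$ integers $a-j$, at least $n$ lie outside $(-\ell,0)$, and their images by $\psi$ belong to $[-n,-1]$. Hence $(n-1)e\leq n-1$, which means that $n=1$ or $e=1$.

In case \eqref{gen2}, we have $X=\prod_i\PP^{n_i}$ and $H=\cO(e_1,\dots,e_p)$. For $\cL=\cO(c_1,\dots,c_p)$,
\[
\chi(\cL+kH)=\prod_i\binom{c_i+ke_i+n_i}{n_i}.
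\]
This polynomial in $k$ has degree $d-1$, so \eqref{eq:acyclic} forces all of its roots to be integers. The $i$th factor has $n_i$ roots, spaced by $1/e_i$. Hence $n_i=1$ or $e_i=1$.

If this condition holds, set $s_i=n_1+\cdots+n_{i-1}$ and $c_i=(s_i+1)e_i-1$. Then $\cO_{\PP^{n_i}}(c_i-je_i)$ is acyclic for $s_i<j\leq s_i+n_i$, and the K\"unneth formula gives \eqref{eq:acyclic}.\qed

\subsection{Proof of \ref{th:generic}\eqref{gen3}}
Lattice polygons are normal, and their lattice points generate $\ZZ^2$ affinely.

Assume first that $\Delta$ is a parallelogram, with a vertex at the origin and edge vectors $v_1,v_2$. Choose $q\geq1$ such that the lattice $M=\ZZ v_1/q+\ZZ v_2/q$ contains $\ZZ^2$. With respect to $M$, the polygon $k\Delta$ is a square. By \eqref{gen2} and Lemma~\ref{lem:monomial}, its ring $R'$ has a monomial Ulrich module $U'$. The ring $R'$ is finite over $R$, with the same grading, so $U'$ is an Ulrich module over $R$. It is the direct sum of the submodules supported on the cosets of $\ZZ^2$ in $M$. Any nonzero summand is an Ulrich module of rank one.

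Conversely, let $X$ be the toric surface of $\Delta$, with ample class $H$ and canonical divisor $K_X$. It is $\QQ$-factorial. Assume that a linear form exists for infinitely many $k$. For these $k$, Lemma~\ref{lem:acyclic} gives a Weil divisor $M_k$ such that $M_k$ and $M_k-kH$ are acyclic. By Serre duality, $M'_k=K_X+kH-M_k$ is acyclic as well.

The Riemann--Roch formula reads $\chi(M)=\frac12M\cdot(M-K_X)+O(1)$. The error term is bounded independently of $M$, since it depends only on the classes of $M$ in the finite local class groups. Applying this to $M_k$ and $M_k-kH$, we see that the classes $\alpha_k=(M_k-K_X/2)/k$ satisfy
\[
\alpha_k^2\longrightarrow0,\qquad \alpha_k\cdot H\longrightarrow H^2/2.
\]
By the Hodge index theorem they are bounded, so we may assume that they converge to a real class $\alpha$. Then $M_k/k\to\alpha$ and $M'_k/k\to\alpha':=H-\alpha$.

Both $\alpha$ and $\alpha'$ have square zero and positive degree, so they are pseudo-effective. Neither is big. Indeed, if the polygon of $\alpha$ had an interior point, that of $M_k$ would contain a disc of radius proportional to $k$, hence a lattice point for large $k$. This contradicts $H^0(X,M_k)=0$, and the same applies to $\alpha'$.

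In the Zariski decomposition $\alpha=P+Z$ we thus have $P^2=0$. Therefore $Z^2=\alpha^2=0$, and $Z=0$. So $\alpha$ is nef of square zero, and its polygon is a segment. The same holds for $\alpha'$. Since $H=\alpha+\alpha'$, the polygon $\Delta$ is the Minkowski sum of two segments.\qed

\begin{remark}
A direct sum of copies of $\cM_A$ can have a linear form when $\cM_A$ has none. For a generic quadratic polynomial in two variables, $(X,H)=(\PP^2,\cO(2))$. The tangent bundle $T$ is equivariant, and $T(-2)$ and $T(-4)$ are acyclic. As in Lemma~\ref{lem:acyclic}, it gives a $\ZZ^3$-graded Ulrich module of rank two. By Lemma~\ref{lem:independent} and Proposition~\ref{prop:polynomial}, $\cM_A\oplus\cM_A$ has a rational linear form.
\end{remark}

\section{One-loop graphs}

\subsection{Setting}
We homogenize the polynomial in \eqref{eq:LP} with a variable $x_0$. Let $Q\subset\{0,\dots,N\}$ consist of $0$ and of the massless indices, and set $q=|Q|$, so that $1\leq q\leq N+1$. The configuration $A$ consists of the exponents of all quadratic monomials in $x_0,\dots,x_N$ other than the $x_i^2$ with $i\in Q$. It generates the lattice $\Lambda$ of vectors $m\in\ZZ^{N+1}$ for which $|m|=\sum_im_i$ is even, and $\deg m=|m|/2$. We have $d=N+1$.

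The elements of degree $k$ of the semigroup generated by $A$ are the $m\in\NN^{N+1}$ such that
\begin{equation}\label{eq:cone}
|m|=2k,\qquad m_i\leq k\quad(i\in Q).
\end{equation}
To see that such an $m$ belongs to the semigroup, list the $2k$ factors of $x^m$ by increasing index and pair the $j$th factor with the $(j+k)$th. A square $x_i^2$ can occur only if $m_i>k$. It follows that $A$ is normal.

The exponents of $x_0x_1,\dots,x_0x_N$ and of $x_0^2$ form a basis of $\Lambda$. Hence Lemma~\ref{lem:slice} applies, and Theorem~\ref{th:Feynman} reduces to the existence of an Ulrich module of rank one over $R$.

Let $Y$ be the blow-up of $\PP^N$ at the coordinate points $p_i$, $i\in Q$, with exceptional divisors $E_i$ and hyperplane class $h$. The monomials of $A$ generate the ideal sheaf of these points. They define a birational morphism $Y\to X$, with $H=2h-\sum_{i\in Q}E_i$. In particular $V=2^N-q$.

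\subsection{Proof of Theorem~\ref{th:Feynman}: existence}
Suppose that $-1\leq c_i\leq N-1$ for all $i$. The total direct image of $\cO_Y(\sum_ic_iE_i)$ on $\PP^N$ is then the ideal sheaf of the points $p_i$ with $c_i=-1$. The ideal sheaf of a single point is acyclic, and so is $\cO_{\PP^N}(-2)$.

For $N=2$ we take $\cL=H-E_0$. The bundles
\[
\cL-H=-E_0,\qquad \cL-2H=-2h+\sum_{i\in Q\smallsetminus\{0\}}E_i
\]
are acyclic.

For $N=3$ and $q\geq2$ we may assume that $1\in Q$, and we take $\cL=H+E_0-E_1$. Since $K_Y=-2H$, we have
\[
\cL-H=E_0-E_1,\qquad \cL-2H=-2h+2E_0+\!\!\sum_{i\in Q\smallsetminus\{0,1\}}\!\!E_i,\qquad \cL-3H=K_Y-(E_1-E_0).
\]
These bundles are acyclic, the last one by Serre duality. In both cases we conclude by Lemma~\ref{lem:acyclic}.

\subsection{Proof of Theorem~\ref{th:Feynman}: non-existence}
We now assume that $N\geq4$, or that $N=3$ and $q=1$, and we suppose that $R$ has an Ulrich module $U$ of rank one. By Lemma~\ref{lem:monomial} we can take $U$ monomial. As $N\geq3$, each inequality $m_i\geq0$ and each inequality in \eqref{eq:cone} defines a facet of $C$. We translate the exponents by a vector of $\ZZ^{N+1}$ so that the lower bounds become zero. Then there are integers $e$ and $b_i$ such that
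\[
\dim U_k=\#\{m\in\NN^{N+1}\mid |m|=2k+e,\ m_i\leq k+b_i\ (i\in Q)\}.
\]

\subsubsection*{First step: the Hilbert polynomial}
Let $k$ be large. The number of $m$ which violate two given upper bounds does not depend on $k$, and no $m$ violates three of them. Setting $\delta_i=b_i+1-e$, we obtain by inclusion and exclusion
\[
\dim U_k=\binom{2k+e+N}{N}-\sum_{i\in Q}\binom{k-\delta_i+N}{N}+\text{constant}.
\]
The identity $(1-x)^{-N-1}=(1+x)^{N+1}(1-x^2)^{-N-1}$ gives
\[
\binom{2k+e+N}{N}=\sum_{j\in\ZZ}w_j\binom{k-j+N}{N},\qquad w_j:=\binom{N+1}{2j+e}.
\]
On the other hand $\dim U_k=V\binom{k+N}{N}$, since $U$ is Ulrich. Let us set
\[
\rho(j)=w_j-\#\{i\in Q\mid\delta_i=j\}-\begin{cases}V&\text{if }j=0,\\0&\text{otherwise.}\end{cases}
\]
Then the polynomial $\sum_j\rho(j)\binom{k-j+N}{N}$ is constant in $k$. By Taylor's formula,
\begin{equation}\label{eq:moments}
\sum_j\rho(j)\,j^p=0\qquad\text{for }0\leq p<N.
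\end{equation}

\subsubsection*{Second step: $\rho$ has at least $N$ sign changes}
We have
\[
\sum_{j\neq0}w_j\geq2^N-\binom{N+1}{\lfloor(N+1)/2\rfloor}.
\]
The right-hand side equals $2$ for $N=3$, and it is at least $\frac38\,2^N>N+1$ for $N\geq4$. In both cases it exceeds $q$, so $\rho$ is not identically zero.

If $\rho$ had fewer than $N$ sign changes, some polynomial of degree less than $N$ would have the sign of $\rho$ at each point of its support. This contradicts \eqref{eq:moments}.

\subsubsection*{Third step: the sign pattern}
Let $I$ be the interval of integers $j$ with $w_j>0$. The function $\rho$ is non-positive outside $I$. If $j\neq0$ lies strictly between the ends of $I$, then $w_j\geq\binom{N+1}{2}>q$, so $\rho(j)>0$. Therefore $0$ is the only point at which $\rho$ can be negative between two positive values.

It follows that $\rho$ has at most four sign changes, which excludes $N\geq5$. For $N=3$ or $4$, the existence of three sign changes forces $0$ to be interior to $I$. Since $I$ has at most three elements, $I=\{-1,0,1\}$. The case $p=2$ of \eqref{eq:moments} now reads
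\[
\sum_{i\in Q}\delta_i^2=w_{-1}+w_1=\begin{cases}2&\text{if }N=3,\\6&\text{if }N=4.\end{cases}
\]
For $N=3$ and $q=1$, this is impossible in integers. For $N=4$, the only pattern with four sign changes is $-,+,-,+,-$. It requires some $\delta_i\leq-2$ and some $\delta_{i'}\geq2$, so that the left-hand side is at least $8$. This contradiction ends the proof of Theorem~\ref{th:Feynman}.\qed

\begin{remark}
For the massive triangle ($N=3$, $q=1$), the least possible degree in the exponents is exactly two. Consider the span of the monomials $x^m$ with $m\in\NN^4$, $|m|=2k+1$ and $m_0\leq k$. It is a direct summand of the normal ring $\CC[C\cap\ZZ^4]$, which is finite over $R$, so it is maximal Cohen--Macaulay by Hochster's theorem. Its Hilbert series with respect to $k$ is $(3+4T)/(1-T)^4$. After a translation into $\Lambda$, Lemma~\ref{lem:independent} and Proposition~\ref{prop:polynomial} give a rational basis in which the connection has degree at most two in $(\nu,D)$.
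\end{remark}

\end{document}
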